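\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{A short count of simplices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T24, 05D10}

\begin{document}

\begin{abstract}
We give a short proof of Parshall's asymptotic count for the isometric copies of a $k$-simplex of any rank in a large subset of $\F_q^d$. For $k \geq 2$, the proof needs no Kloosterman sums and lowers his density threshold for finding a degenerate simplex.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of geometric Ramsey theory is that size alone forces a set to contain prescribed shapes. Katznelson and Weiss (see \cite{fkw}) showed that a planar set of positive upper density realizes all large distances. Bourgain~\cite{bourgain} extended this to large dilates of nondegenerate $k$-simplices in $\mathbf{R}^d$ for $d > k$, and Magyar~\cite{magyar} found a counterpart in $\mathbf{Z}^d$. Our purpose is to give a short proof of the corresponding theorem of Parshall~\cite{parshall} over a finite field $\F_q$ of odd order.

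Equip $\F_q^d$ with the standard dot product, and call $|v|^2 := v \cdot v$ the length of $v$. A $k$-simplex is a tuple $\Delta = (v_0, \ldots, v_k)$ whose differences $v_1 - v_0, \ldots, v_k - v_0$ are linearly independent. An isometric copy of $\Delta$, or simply a copy, is a $k$-simplex with the same Gram matrix
\[
	\big((v_i - v_0) \cdot (v_j - v_0)\big)_{1 \leq i,j \leq k}.
\]
The rank of $\Delta$ is the rank of this matrix. It equals $k - \dim(V \cap V^\perp)$, where $V$ is the span of the differences. As in the proof in \cite{parshall}, copies are counted as ordered tuples; to count vertex sets, divide by the number of symmetries of $\Delta$.

Iosevich and Rudnev~\cite{ir} treated a single edge of nonzero length. For $k$-simplices with no edge of length zero, Hart and Iosevich~\cite{hi} obtained results when $d > \binom{k+1}{2}$, and Vinh~\cite{vinh} when $d \geq 2k$. Parshall's theorem allows every rank, and in full rank it reaches Bourgain's range $d > k$.

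\begin{thm}[Parshall]\label{main}
	Let $\Delta$ be a $k$-simplex of rank $r$ in $\F_q^d$, where $k \geq 1$, $0 \leq r \leq k$ and $d > 2k - r$. If $A \subseteq \F_q^d$ has $|A| = \alpha q^d$ with $\alpha \geq q^{(2k - d - r)/(k+1)}$, then $A$ contains
	\[
		\Big(\alpha^{k+1} + O\big(\alpha^{(k+1)/2} q^{k - (d + r)/2}\big)\Big) q^{(k+1)d - \binom{k+1}{2}}
	\]
	copies of $\Delta$, where the implied constant depends only on $k$.
\end{thm}

In \cite{parshall} the lower bound on $\alpha$ carries a large constant factor, which we will not need. Our proof also shows that the rank hardly matters if one asks only for the existence of a copy.

\begin{cor}\label{existence}
	Let $k \geq 1$ and let $A \subseteq \F_q^d$ have $|A| = \alpha q^d$. If $\alpha > 6q^{(k - d)/(k+1)}$, then $A$ contains a copy of every $k$-simplex in $\F_q^d$ of positive rank. If $\alpha > 6q^{(k + 1 - d)/(k+1)}$, the same holds for rank zero.
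\end{cor}

Parshall notes that $d \geq 2k - r$ for every simplex, and proposes handling this entire range. For large $q$, Corollary~\ref{existence} is nontrivial at the endpoint $d = 2k - r$ whenever $k \geq 2$ and $r < k$. It says nothing when $d = k$.

We know of no proof of Theorem~\ref{main} in its full range besides the original. The later edge deletion argument of Iosevich and Parshall~\cite{ip} is short and recovers Vinh's threshold, which is lower than ours when $d$ is large, but it requires $d \geq 2k$ and nonzero edge lengths. The results of Bennett, Hart, Iosevich, Pakianathan and Rudnev~\cite{bhipr} and of Pham, Shen and Xue~\cite{psx} produce a positive proportion of the isometry classes, not a prescribed class.

We keep the outline that Parshall adapted from Lyall and Magyar~\cite{lm}: add one vertex at a time, and control each step by Cauchy--Schwarz and Plancherel. This calls for a mean square bound on the Fourier transform of the set where the new vertex may lie. Most of \cite{parshall} is devoted to that bound, which is reached through pointwise asymptotics, proved separately in the full rank and degenerate cases, and two auxiliary inductions. We bypass these. By symmetry, the mean square is an average over a sphere of frequencies. Bounding the sum over this sphere by the sum over all frequencies loses only a factor of $q$. We win that factor back because the modulus of the transform is constant along a family of parallel lines, each of which meets the sphere at most twice. Taking square roots then makes the errors from successive vertices simply add. Kloosterman sums remain only in the case $k = r = 1$ of Iosevich and Rudnev, where a closing remark shows that they cannot be avoided.

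The use of Plancherel to bound a variance over rigid motions comes from \cite{bhipr}. For versions with two different sets, see Pham and Yoo~\cite{py} and Cheong, Pham and Shen~\cite[Appendix~B]{cps}. What we add is that this soft estimate, sharpened by the observation about lines, is enough to count a prescribed simplex.

Section 2 fixes notation and recalls standard facts. Section 3 estimates the number of positions for a new vertex and proves the mean square bound. Section 4 deduces Theorem~\ref{main} and Corollary~\ref{existence}.

\section{Setup}

We write $\E$ for the average over a finite set, and $\chi$ for a fixed nontrivial additive character of $\F_q$. For $f : \F_q^d \to \C$, put $\widehat{f}(\xi) := \E_{x \in \F_q^d} f(x)\chi(-\xi \cdot x)$. Fourier inversion and Plancherel's identity read
\[
	f(x) = \sum_{\xi} \widehat{f}(\xi)\chi(\xi \cdot x), \qquad \E_x |f(x)|^2 = \sum_\xi |\widehat{f}(\xi)|^2.
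\]
The letter $\theta$ ranges over the orthogonal group of $\F_q^d$, and $g$ over the group of rigid motions $x \mapsto \theta x + z$, where $z \in \F_q^d$. We rely on two geometric facts.

\begin{itemize}
	\item[(W)] Any two linearly independent lists in $\F_q^d$ with the same Gram matrix are related by an orthogonal map. Hence the copies of a simplex form a single orbit under rigid motions.
	\item[(L)] If $|w|^2 \neq 0$, then a line parallel to $w$ contains at most two vectors of any given length.
\end{itemize}
The first is Witt's extension theorem \cite[Chapter IV, Theorem 3]{serre}, which holds even if the Gram matrix is singular. The second holds because $|x + tw|^2$ has degree two in $t$.

For the case $k = r = 1$ alone, we need two classical character sums. Let $\eta$ be the quadratic character of $\F_q^*$. For $s \neq 0$ we have $\sum_{t \in \F_q} \chi(st^2) = \eta(s)G$, where $G$ is independent of $s$ and $|G| = \sqrt{q}$. For $a \in \F_q^*$ and $b \in \F_q$ we have Weil's bound
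\begin{equation}\label{weil}
	\Big|\sum_{s \in \F_q^*} \eta(s)^d \chi(as + b/s)\Big| \leq 2\sqrt{q}.
\end{equation}
See \cite{weil} and \cite[Chapter 5]{ln}.

From now on, fix a $k$-simplex $\Delta = (v_0, \ldots, v_k)$ of rank $r$ in $\F_q^d$, with no assumption on $d$. By polarization, the Gram matrix and the edge lengths $|v_i - v_j|^2$ determine each other. Thus relabeling $\Delta$ only relabels its copies, and some edge has nonzero length if $r \geq 1$. After relabeling and translating, we may assume that $v_0 = 0$, and that $|v_1|^2 \neq 0$ if $r \geq 1$. Write $\Delta_j := (v_0, \ldots, v_j)$ and $V_j := \Span(v_1, \ldots, v_j)$, with $V_0 = \{0\}$, and set
\[
	\eps := q^{k - (d + r)/2}, \qquad
	\delta := \begin{cases} q^{(k - d)/2} & \text{if } r \geq 1, \\ q^{(k + 1 - d)/2} & \text{if } r = 0. \end{cases}
\]
In both cases $\delta \leq \eps$. Implied constants depend at most on $k$.

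\section{Measures Associated to a New Vertex}

\begin{defn}
	For $1 \leq j \leq k$, let $S_j$ be the set of $x \in \F_q^d$ for which $(v_0, \ldots, v_{j-1}, x)$ is a copy of $\Delta_j$. Let $\sigma_j := q^d 1_{S_j}/|S_j|$, so that $\widehat{\sigma}_j(\xi) = \E_{x \in S_j} \chi(-\xi \cdot x)$.
\end{defn}

We count $S_j$ by stereographic projection from its point $v_j$, followed by the usual squaring of a Gauss sum (a step also used in \cite{parshall}).

\begin{lem}\label{size}
	For $1 \leq j \leq k$, we have $|S_j| \geq q^{d-j}/3$ and $|S_j| = (1 + O(\eps))q^{d-j}$.
\end{lem}

\begin{proof}
	For $c \in \{0,1\}$, let $H_c := \{u \in V_{j-1}^\perp : u \cdot v_j = c\}$, a coset of $H_0 = V_j^\perp$ with $q^{d-j}$ elements. Let $Z_c$ be the set of vectors of length zero in $H_c$, and let $R := V_j \cap V_j^\perp \subseteq Z_0$. The point $v_j - u$ lies in $S_j$ exactly when
	\[
		u \in V_{j-1}^\perp, \qquad |u|^2 = 2u \cdot v_j, \qquad u \notin v_j + V_{j-1}.
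	\]
	Consider the solutions of the first two conditions. Those of length zero form $Z_0$, and the involution $u \mapsto 2u/|u|^2$ carries the others bijectively onto $H_1 \setminus Z_1$. A solution lying in $v_j + V_{j-1}$ also satisfies $|u|^2 = u \cdot v_j$, so both sides vanish. The third condition therefore removes just the set $D := H_0 \cap (v_j + V_{j-1}) \subseteq R$, and
	\begin{equation}\label{exact}
		|S_j| = |H_1 \setminus Z_1| + |Z_0 \setminus D|.
	\end{equation}
	If $Z_0 = H_0$, the second term is at least $(1 - 1/q)q^{d-j}$, because $D$ is empty or an affine subspace missing $0$. Otherwise $H_0$ contains a vector of nonzero length, and by (L) the first term is at least $(1 - 2/q)q^{d-j}$. As $q \geq 3$, the lower bound follows.

	Deleting $k - j$ rows and $k - j$ columns of the Gram matrix shows that $\Delta_j$ has rank at least $r - 2(k - j)$. Hence $|R| \leq q^{2k - r - j} = \eps^2 q^{d-j}$. For $s \neq 0$,
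	\[
		\Big|\sum_{u \in H_c} \chi(s|u|^2)\Big|^2 = \sum_{h \in H_0} \chi(s|h|^2) \sum_{u \in H_c} \chi(2s h \cdot u) \leq |R| q^{d-j} \leq (\eps q^{d-j})^2,
	\]
	since the inner sum vanishes unless $h \in H_0^\perp = V_j$. Consequently
	\[
		|Z_c| = \E_{s \in \F_q} \sum_{u \in H_c} \chi(s|u|^2) = q^{d-j-1} + O(\eps q^{d-j})
	\]
	for both values of $c$. Also $|D| \leq (|R||H_0|)^{1/2} \leq \eps q^{d-j}$, so \eqref{exact} gives the asymptotic.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{meansquare}
	For $1 \leq j \leq k$ and $\xi \neq 0$, we have $\E_\theta |\widehat{\sigma}_j(\theta \xi)|^2 \leq 36\delta^2$.
\end{lem}

\begin{proof}
	By (W), $\theta\xi$ is uniformly distributed on $\Omega := \{\zeta \neq 0 : |\zeta|^2 = |\xi|^2\}$. This is the set $S_1$ for the simplex $(0, \xi)$, so $|\Omega| \geq q^{d-1}/3$ by Lemma~\ref{size}. By Plancherel,
	\begin{equation}\label{crude}
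		\E_{\zeta \in \Omega} |\widehat{\sigma}_j(\zeta)|^2 \leq \frac{1}{|\Omega|} \sum_{\zeta \in \F_q^d} |\widehat{\sigma}_j(\zeta)|^2 = \frac{q^d}{|\Omega||S_j|} \leq 9q^{j + 1 - d}.
	\end{equation}
	This suffices if $j < k$ or $r = 0$. Suppose then that $j = k$ and $r \geq 1$, so that $|v_1|^2 \neq 0$.

	If $k \geq 2$, then $x \cdot v_1$ is constant for $x \in S_k$, so $|\widehat{\sigma}_k|$ is constant on each line parallel to $v_1$. By (L), at most two of the $q$ points on such a line belong to $\Omega$. The first inequality in \eqref{crude} thus improves by a factor of $2/q$, giving the bound $18q^{k-d} = 18\delta^2$.

	If $k = 1$, then $S_1 = \{x : |x|^2 = |v_1|^2\}$ and we compute as in \cite{ir}. For $\zeta \neq 0$, orthogonality and completing the square give
	\begin{equation}\label{sphere}
	\begin{split}
		|S_1|\,\widehat{\sigma}_1(\zeta) &= \frac{1}{q} \sum_{s \neq 0} \sum_{x \in \F_q^d} \chi\big(s|x|^2 - s|v_1|^2 - \zeta \cdot x\big)\\
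		&= \frac{G^d}{q} \sum_{s \neq 0} \eta(s)^d \chi\Big(-s|v_1|^2 - \frac{|\zeta|^2}{4s}\Big).
	\end{split}
	\end{equation}
	By \eqref{weil}, $|\widehat{\sigma}_1(\zeta)| \leq 2q^{(d-1)/2}/|S_1| \leq 6\delta$.
\end{proof}

\section{Counting Simplices}

Fix $A \subseteq \F_q^d$ with $|A| = \alpha q^d$. For $0 \leq j \leq k$, put
\[
	I_j(g) := \prod_{i = 0}^j 1_A(g v_i), \qquad p_j := \E_g I_j(g).
\]
By (W), $p_j$ is the proportion of all copies of $\Delta_j$ that lie in $A$. In particular $p_0 = \alpha$. Both results of the introduction come from the following estimate, which has no hypothesis on $\alpha$ or $d$.

\begin{thm}\label{root}
	We have $\big|\sqrt{p_k} - \alpha^{(k+1)/2}\big| \leq 6k\delta$.
\end{thm}

\begin{proof}
	Let $1 \leq j \leq k$ and $x \in S_j$. By (W), some rigid motion $h$ fixes $v_0, \ldots, v_{j-1}$ and sends $v_j$ to $x$. Replacing $g$ by $gh$ shows that $p_j = \E_g I_{j-1}(g) 1_A(gx)$. Averaging over $x$, we obtain
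	\[
		p_j - \alpha p_{j-1} = \E_g I_{j-1}(g) F(g), \quad \text{where} \quad F(g) := \E_{x \in S_j} 1_A(gx) - \alpha.
	\]
	For $gx = \theta x + z$, Fourier inversion gives
	\[
		F(g) = \sum_{\xi \neq 0} \widehat{1_A}(\xi)\, \overline{\widehat{\sigma}_j(\theta^{-1}\xi)}\, \chi(\xi \cdot z).
	\]
	By Plancherel in $z$ and Lemma~\ref{meansquare},
	\[
		\E_g |F(g)|^2 = \sum_{\xi \neq 0} |\widehat{1_A}(\xi)|^2\, \E_\theta |\widehat{\sigma}_j(\theta^{-1}\xi)|^2 \leq 36\delta^2 \alpha.
	\]
	Cauchy--Schwarz now yields $|p_j - \alpha p_{j-1}| \leq 6\delta\sqrt{\alpha p_{j-1}}$. Dividing by $\sqrt{p_j} + \sqrt{\alpha p_{j-1}}$, we find
	\[
		\big|\sqrt{p_j} - \sqrt{\alpha p_{j-1}}\big| \leq 6\delta,
	\]
	which is also true if the divisor is zero. Since $\alpha \leq 1$, the numbers $\sqrt{\alpha^{k-j} p_j}$ pass from $\alpha^{(k+1)/2}$ at $j = 0$ to $\sqrt{p_k}$ at $j = k$ in steps of size at most $6\delta$.
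\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
	The hypothesis on $\alpha$ says that $\eps \leq \alpha^{(k+1)/2} \leq 1$. As $\delta \leq \eps$, Theorem~\ref{root} gives
	\[
		p_k = \big(\alpha^{(k+1)/2} + O(\eps)\big)^2 = \alpha^{k+1} + O(\alpha^{(k+1)/2}\eps).
	\]
	By (W), each copy of $\Delta_{j-1}$ extends to exactly $|S_j|$ copies of $\Delta_j$. By Lemma~\ref{size}, the number of copies of $\Delta$ in $\F_q^d$ is therefore
	\[
		q^d |S_1| \cdots |S_k| = (1 + O(\eps))\, q^{(k+1)d - \binom{k+1}{2}}.
	\]
	Multiplying the last two displays proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{existence}]
	In either case $\alpha^{(k+1)/2} > 6^{(k+1)/2}\delta \geq 6k\delta$, so $p_k > 0$ by Theorem~\ref{root}.
\end{proof}

\begin{rem}
	The case $k = r = 1$, $d = 2$ of Theorem~\ref{main} implies Weil's bound for $K := \sum_{s \neq 0} \chi(as + b/s)$, $ab \neq 0$, up to a constant. Indeed, every element of $\F_q$ is a sum of two squares, so we may choose $v_1, \zeta \in \F_q^2$ with $|v_1|^2 = -a$ and $|\zeta|^2 = -4b$. Put each $x$ in $A$ independently with probability $(1 + \operatorname{Re}\chi(\zeta \cdot x))/2$. By \eqref{sphere} and $G^2 = \pm q$, the expected number of copies of $(0, v_1)$ in $A$ is
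	\[
		q^2\big(|S_1|/4 \pm K/8\big) = q^3/4 \pm q^2K/8 + O(q^{5/2}).
	\]
	On the other hand, $\alpha$ has mean $1/2$ and variance $O(q^{-2})$, and the number of copies is always $O(q^3)$. For large $q$, Theorem~\ref{main} thus applies with probability $1 - O(q^{-2})$ and gives the expectation $q^3/4 + O(q^{5/2})$. Hence $K = O(\sqrt{q})$.
\end{rem}

\end{document}
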